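# The Euler scheme for Lipschitz BSDEs has order one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Backward Stochastic Differential Equations (BSDEs) with Lipschitz coefficients, the Euler scheme is known to have order one half, and order one is known for smooth coefficients. We prove that Lipschitz continuity is enough for order one when the forward diffusion is uniformly elliptic. The error on the value function is $O(h\sqrt{\log(1/h)})$, and it is $O(h)$ if the terminal function has a Lipschitz gradient. The result covers systems, and it is uniform in the horizon $T$ for strictly monotone drivers. For a scalar Brownian BSDE with an $L$-Lipschitz driver $f(z)$, we obtain a dimension-free bound which is optimal in $h$, $L$ and $T$ up to logarithms. Counterexamples show that order one is lost without ellipticity, on trees, and for the usual pseudo-explicit scheme.

**MSC Classification:** 65C30, 60H35, 65M15.

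## 1. Introduction

This paper determines the accuracy of the Euler scheme for BSDEs whose coefficients are only Lipschitz continuous. Let $W$ be a $d$-dimensional Brownian motion with filtration $(\mathcal F_t)$. We consider the system, with $\mathcal X$ in $\mathbb R^d$ and $\mathcal Y$ in $\mathbb R^m$,

$$
\begin{aligned}
\mathcal X_t&=x+\int_0^t b(s,\mathcal X_s)ds+\int_0^t\sigma(s,\mathcal X_s)dW_s,\\
\mathcal Y_t&=g(\mathcal X_T)+\int_t^T f(s,\mathcal X_s,\mathcal Y_s,\mathcal Z_s)ds-\int_t^T\mathcal Z_s\,dW_s .
\end{aligned}
$$

It is well posed for Lipschitz coefficients [19]. Set $h=T/n$, $t_i=ih$, $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ and $\mathbb E_i=\mathbb E[\,\cdot\,|\mathcal F_{t_i}]$. The Euler scheme is given by $X_0=x$, $Y_n=g(X_n)$ and

$$X_{i+1}=X_i+b(t_i,X_i)h+\sigma(t_i,X_i)\Delta W_i,\qquad Z_i=h^{-1}\mathbb E_i[Y_{i+1}\Delta W_i'],\tag{1.1}$$

$$Y_i=\mathbb E_i[Y_{i+1}]+hf(t_i,X_i,Y_i,Z_i),\tag{1.2}$$

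where $'$ denotes transposition.

Zhang [22] and Bouchard and Touzi [2] proved order one half for Lipschitz data. This is optimal for their pathwise error, which includes the approximation of $\mathcal Z$ by a step process. For the value $\mathcal Y_0$, Gobet and Labart [8] obtained order one with smooth coefficients. Higher order methods also require smoothness [4, 7]. For random walk schemes with Lipschitz drivers, the known rates do not exceed one half [3]. The drivers of nonlinear pricing and stochastic control contain positive parts, norms and suprema, so the smooth theory does not apply to them.

The gap is present even when $f=0$. Weak order one is then classical for smooth coefficients [21], while the general estimates for Lipschitz or Hölder coefficients stop at one half [13, 16]. An improvement for additive noise is given in [12].

A second question was raised by Chassagneux and Richou [5]: how good is the scheme for a given number of steps? The classical constants grow exponentially with $T$ and with the Lipschitz constants, so they give no information on long horizons. The paper [5] gives conditions under which the numerical solution stays bounded, but no error estimate. The recent long-horizon methods [9, 10] use fixed point iterations instead of time stepping.

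We address both questions. Theorem 2.1 gives order one for Lipschitz data under ellipticity. Theorem 3.1 makes it uniform in $T$. Theorem 3.2 gives the dependence on all parameters when $f$ depends only on $z$. To our knowledge these results are new, including Theorem 2.1 with $f=0$.

We use the Talay–Tubaro expansion [21], and move the derivatives that the coefficients lack onto the density of the forward scheme. This density is controlled by an entropy argument in the manner of Nash [18]. Fisher information was used for Euler schemes with additive noise in [17]. A related mechanism gives first order for exponential integrators, where the linear flow is exact [11]. The proof of Theorem 3.2 adapts the nonlinear adjoint method of Evans [6].

### 1.1. A motivating example

Take $d=m=1$, $\mathcal X=W$, $g=\cos$ and

$$f(x,y)=\tfrac12\cos x-2(y-\cos x)+|y-\cos x|.\tag{1.3}$$

The solution is $\mathcal Y_t=\cos W_t$. Compare (1.2) with the pseudo-explicit scheme of [5],

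$$Y_i=\mathbb E_i\big[Y_{i+1}+hf(t_i,X_i,Y_{i+1},Z_i)\big].\tag{1.4}$$

For $h<1/3$ both are contractions in the supremum norm, and the classical estimate gives $O(\sqrt h)$ for both. We shall see that the error of (1.2) is $O(h)$, whereas the error of (1.4) is at least $c\sqrt h$. Stability therefore does not determine the order.

The experiments of [5] concern the horizon. For $f(z)=5z$ and $T=10$, their scheme becomes accurate at about $n=240$, that is, when $L^2h\approx1$ with $L=5$. The classical bound contains a factor $e^{CL^2T}$ with $L^2T=250$. Theorem 3.2 shows that, up to logarithms, $L^2h$ governs the error for every Lipschitz driver $f(z)$.

### 1.2. Main assumptions and regularity of BSDEs

All norms $|\cdot|$ are Euclidean, and $a=\sigma\sigma'$. We fix $K\ge1$ and use the following assumptions.

**(HX)** The functions $b,\sigma$ are bounded by $K$ and $K$-Lipschitz in $(t,x)$, and $a\ge K^{-1}I$.

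**(Hf)** The function $f$ is $K$-Lipschitz in $(t,x,y,z)$, and $|f(t,x,0,0)|\le K$.

**(Hg)** The function $g$ is bounded by $K$ and $K$-Lipschitz.

**(Hg′)** Assumption (Hg) holds and $\nabla g$ is $K$-Lipschitz.

Put $\ell_n=1+\log n$. To treat both terminal conditions together, we set

$$\mu(t)=(T-t)^{-1/2},\ \ \ell=\ell_n\quad\text{under (Hg)},\qquad\qquad \mu(t)=1,\ \ \ell=1\quad\text{under (Hg′)}.$$

Unless stated otherwise, positive constants $c,C$ depend only on $K$, $d$ and an upper bound for $T$. They do not depend on $m$.

We have $\mathcal Y_t=u(t,\mathcal X_t)$ and $\mathcal Z_t=(\nabla u\,\sigma)(t,\mathcal X_t)$, where

$$(\partial_t+\mathcal L)u+F=0,\qquad u(T,\cdot)=g,\qquad \mathcal L=\tfrac12a:D^2+b\cdot\nabla,\qquad F=f(t,x,u,\nabla u\,\sigma).$$

**In all proofs of upper bounds we assume that the data are smooth**, with bounded derivatives of every positive order. Then so is $u$. The general case follows by mollification on a fixed grid, since the constants involve only the stated bounds. Indeed, the scheme and $u$ depend continuously on the data, and Lemma 1.1 gives the convergence of $\nabla u$ for $t<T$.

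**Lemma 1.1.** *Under (HX), (Hf), and (Hg) or (Hg′),*

$$|u|+|\nabla u|\le C,\qquad |\partial_tu|+|D^2u|+|\nabla F|\le C\mu(t).$$

*If $t\le T-1$, then $\|\nabla u(t)\|_\infty+\|D^2u(t)\|_\infty$ is bounded in terms of $K$, $d$ and $\|u(t+1)\|_\infty$ only.*

**Proof.** Let $P_{t,s}$ be the transition operator of $\mathcal X$. Its density $\Gamma$ satisfies [14, Chapter IV, §13]

$$|D_x^k\Gamma(t,x;s,y)|\le C(s-t)^{-(d+k)/2}e^{-c|x-y|^2/(s-t)},\qquad k\le2 .$$

Using $P_{t,s}1=1$ for the second bound, we get

$$\|\nabla P_{t,s}\phi\|_\infty\le \frac{C\|\phi\|_\infty}{\sqrt{s-t}},\qquad \|\nabla P_{t,s}\phi\|_\infty+\sqrt{s-t}\,\|D^2P_{t,s}\phi\|_\infty\le C\|\nabla\phi\|_\infty .$$

Under (Hg′), subtract from $g$ its affine Taylor polynomial and use $P_{t,T}\mathrm{id}=\mathrm{id}+\int_t^TP_{t,s}b\,ds$. This gives $\|D^2P_{t,T}g\|_\infty\le C$.

Now $u(t)=P_{t,T}g+\int_t^TP_{t,s}F(s)ds$, with $|F|\le C(1+|u|+|\nabla u|)$ and $|\nabla F|\le C(1+|\nabla u|+|D^2u|)$. Gronwall's lemma with kernel $(s-t)^{-1/2}$ bounds first $(u,\nabla u)$, then $D^2u$. The equation bounds $\partial_tu$. For the last claim, apply the first smoothing bound and Gronwall's lemma on $[t+\frac12,t+1]$, then the preceding result on $[t,t+\frac12]$. ∎

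### 1.3. Definition: the schemes and their error

**Definition 1.1.** For $\theta\in\{0,1\}$ and $Kh<1$, the scheme is given by (1.1) and

$$Y_i=\mathbb E_i[Y_{i+1}]+hf\big(t_i,X_i,\theta Y_i+(1-\theta)\mathbb E_i[Y_{i+1}],Z_i\big).$$

We have $Y_i=u_i^h(X_i)$ for bounded deterministic functions $u^h_i$, and the error is

$$\mathcal E_n=\max_{0\le i\le n}\|u(t_i,\cdot)-u_i^h\|_\infty .$$

The case $\theta=1$ is the implicit scheme (1.2). The case $\theta=0$ is explicit. It differs from (1.4) in that the expectation is taken inside the driver.

## 2. Sufficient conditions for order one

**Theorem 2.1.** *Assume (HX), (Hf) and (Hg), and let $\theta\in\{0,1\}$. For $h\le c$,*

$$\mathcal E_n+\Big(\sum_{i<n}h\,\mathbb E\big|Z_i-(\nabla u\,\sigma)(t_i,X_i)\big|^2\Big)^{1/2}\le Ch\sqrt{1+\log n}.$$

*Under (Hg′), the right-hand side can be replaced by $Ch$.*

**Remark 2.1.**

(i) No convexity or differentiability of $f$ is assumed, and no comparison principle is used.

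(ii) We obtain $Y_i-\mathcal Y_{t_i}=u(t_i,X_i)-u(t_i,\mathcal X_{t_i})+O(h\sqrt\ell)$ almost surely. Thus any larger pathwise error comes from the forward scheme, as was shown in [8] for smooth data. If $b$ and $\sigma$ are constant, the bound holds for $\max_i\|Y_i-\mathcal Y_{t_i}\|_{L^\infty}$.

(iii) A locally Lipschitz driver, for instance a quadratic one, is covered after truncation at a fixed level whenever $u$ and $\nabla u$ are known to be bounded.

### 2.1. Estimates along the forward scheme

For $s\in(t_i,t_{i+1}]$ we write $r=s-t_i$. We denote by $\bar b,\bar\sigma,\bar a$ the coefficients frozen at $(t_i,X_i)$, and by $\bar{\mathcal L}$ the corresponding operator. Set

$$X_s=X_i+\bar b\,r+\bar\sigma(W_s-W_{t_i}),\qquad H_s=\frac{(\bar\sigma')^{-1}(W_s-W_{t_i})}{r},\qquad \Theta_s=1+\frac{|W_s-W_{t_i}|^2}{r}.$$

The variable $\Theta_s$ is independent of $\mathcal F_{t_i}$, and its moments are bounded. Functions inside expectations or inside the $L^2(\mathbb P)$ norm $\|\cdot\|_2$ are evaluated at $(s,X_s)$ unless other arguments are shown. We have

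$$\big(|a-\bar a|+|b-\bar b|\big)(1+|H_s|)\le C\Theta_s .\tag{2.1}$$

Let $p_s$ be the density of $X_s$, and let $I_s=\|\nabla\log p_s\|_2^2$ be its Fisher information. Gaussian integration by parts gives, for smooth $\phi$ which may depend on $X_i$,

$$\mathbb E_i[\partial_k\phi]=\mathbb E_i[\phi H_s^k],\qquad\text{and hence}\qquad \mathbb E[H_s|X_s]=-\nabla\log p_s(X_s).\tag{2.2}$$

In particular, with summation over $k,l$,

$$\mathbb E_i\big[(a-\bar a)^{kl}\partial_{kl}\phi\big]=\mathbb E_i\big[\partial_l\phi\,\big((a-\bar a)^{kl}H_s^k-\partial_ka^{kl}\big)\big].\tag{2.3}$$

Together with (2.1), this yields

$$\big|\mathbb E[(\bar{\mathcal L}-\mathcal L)\phi]\big|\le C\|\nabla\phi\|_2 .\tag{2.4}$$

**Lemma 2.1.** *We have $\int_0^T\sqrt s\,I_s\,ds\le C\sqrt T$.*

**Proof.** Let $S(s)=\int p_s\log p_s$. On a fixed grid, $p_s$ is a mixture of nondegenerate Gaussian densities. It depends continuously on $s>0$, with a locally uniform Gaussian upper bound, so $S$ is continuous on $(0,T]$. Between grid points, $\log p_s$ has at most quadratic growth. The derivatives of $p_s$, divided by $p_s$, are conditional expectations of variables with finite moments of all orders. This justifies the following computation.

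By (2.4) and one integration by parts,

$$S'(s)=\mathbb E[\bar{\mathcal L}\log p_s]\le-\tfrac12\mathbb E[a\nabla\log p_s\cdot\nabla\log p_s]+C\sqrt{I_s}\le-cI_s+C .\tag{2.5}$$

Put $\mathsf N=e^{-2S/d}$. Stam's inequality [20], in its $d$-dimensional form, reads $\mathsf N(s)I_s\ge2\pi ed$. Hence $\mathsf N'\ge c-C\mathsf N$, and $\mathsf N(s)\ge cs$. On the other hand $\mathbb E|X_s-x|^2\le Cs$, and Gaussian laws maximize entropy at given variance, so $\mathsf N(s)\le Cs$.

It follows that $S(s/2)-S(s)\le C$. By (2.5), $\int_{s/2}^sI\le C$. We conclude by summing over $s=2^{-j}T$, $j\ge0$. ∎

Differentiating the equation for $u$ gives

$$(\partial_t+\mathcal L)\nabla u=-G,\qquad G=\nabla F+\tfrac12\nabla a:D^2u+\nabla b\cdot\nabla u .$$

By Lemma 1.1,

$$|G|\le C\mu,\qquad |\partial_t\nabla u|+|\partial_tF|\le C(\mu+|D^3u|).\tag{2.6}$$

**Lemma 2.2.** *We have $\displaystyle\int_0^{T-h}\big(\mu+\mu\sqrt{I_s}+\|D^3u\|_2\big)ds\le C\sqrt\ell$.*

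**Proof.** Apply Itô's formula and (2.4) to $|\nabla u|^2$. By ellipticity,

$$\tfrac d{ds}\|\nabla u\|_2^2\ge c\|D^2u\|_2^2-C\mu,\qquad\text{so}\qquad\int_0^T\|D^2u\|_2^2\,ds\le C.\tag{2.7}$$

Next, $(\partial_t+\mathcal L)D^2u=-\nabla G+O(\mu+|D^3u|)$. Integration by parts against $p_s$ gives

$$|\mathbb E[D^2u:\nabla G]|\le C\mu\|D^3u\|_2+C\mu^2\sqrt{I_s}.$$

Apply Itô's formula and (2.4) to $|D^2u|^2$, whose gradient is bounded by $C\mu|D^3u|$. With Young's inequality we get

$$c\|D^3u\|_2^2\le\tfrac d{ds}\|D^2u\|_2^2+C\mu^2\big(1+\sqrt{I_s}\big).\tag{2.8}$$

Multiply by $\omega(s)=\sqrt s\,\mu(s)^{-2}$ and integrate by parts in time. We have $\omega\|D^2u\|_2^2\le C\sqrt s$ and $-\omega'\le\sqrt s$. Therefore (2.7) and Lemma 2.1 give

$$\int_0^T\omega\big(\mu^2+\mu^2I_s+\|D^3u\|_2^2\big)ds\le C\sqrt T .$$

Since $\int_0^{T-h}\omega^{-1}ds\le C\ell/\sqrt T$, the Cauchy–Schwarz inequality concludes the proof. ∎

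### 2.2. Proof of Theorem 2.1

Define

$$e_i=u(t_i,X_i)-Y_i,\qquad\bar e_i=\mathbb E_i[e_{i+1}],\qquad V_i=\mathbb E|e_{i+1}-\bar e_i|^2,\qquad\delta Z_i=h^{-1}\mathbb E_i[e_{i+1}\Delta W_i'].$$

Bessel's inequality gives $h\mathbb E|\delta Z_i|^2\le V_i$. Write $M=\mathcal E_n<\infty$ and $\mu_i=\int_{t_i}^{t_{i+1}}\mu$. Since $h\mu(t_i)\le\mu_i\le2h\mu(t_i)$,

$$\sum_{i<n}h\mu_i^2\le Ch^2\ell .\tag{2.9}$$

*Step 1: the local error.* On $[t_i,t_{i+1}]$, let

$$\Phi=-(\partial_s+\bar{\mathcal L})u=F+(\mathcal L-\bar{\mathcal L})u .$$

This is a function of $(s,y)$ with parameter $X_i$, and $\Phi(t_i,X_i)=F(t_i,X_i)$. Itô's formula gives

$$u(t_i,X_i)=\mathbb E_i[u(t_{i+1},X_{i+1})]+hF(t_i,X_i)+\tau_i,\qquad\tau_i=\int_{t_i}^{t_{i+1}}\mathbb E_i[\Phi-F(t_i,X_i)]\,ds.\tag{2.10}$$

By Lemma 1.1,

$$|\Phi(s,y)-F(s,X_i)|\le C\mu(s)(|y-X_i|+r).\tag{2.11}$$

Thus (2.2) gives $|\mathbb E_i[\nabla\Phi]|\le C\mu(s)$. As $\bar{\mathcal L}$ commutes with $\nabla$, we deduce for $t\in[t_i,t_{i+1}]$ that

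$$\big|\mathbb E_i[\nabla u(t,X_t)]-\nabla u(t_i,X_i)\big|\le C\int_{t_i}^t\mu .\tag{2.12}$$

It follows from (2.12) and Lemma 1.1 that $|\nabla u(t,X_i)-\nabla u(t_i,X_i)|\le C\sqrt h\,\mu(t)$. The same bound then holds for $F(t,X_i)-F(t_i,X_i)$. Moreover $Z_i+\delta Z_i=\mathbb E_i[\nabla u(t_{i+1},X_{i+1})]\bar\sigma$. Hence (2.11) and (2.12) give

$$|\tau_i|\le C\sqrt h\,\mu_i,\qquad\big|Z_i+\delta Z_i-(\nabla u\,\sigma)(t_i,X_i)\big|\le C\mu_i .\tag{2.13}$$

*Step 2: an energy inequality.* Subtract the scheme from (2.10). For both values of $\theta$,

$$e_i=\bar e_i+\tau_i+h\delta_i,\qquad|\delta_i|\le C(|e_i|+|\bar e_i|+|\delta Z_i|+\mu_i).$$

For small $h$, the term $|e_i|$ can be removed from the last bound by substitution. We then use

$$|e_i|^2\le|\bar e_i|^2+2\bar e_i\cdot\tau_i+2h|\bar e_i||\delta_i|+2|\tau_i|^2+2h^2|\delta_i|^2$$

and $\mathbb E|\bar e_i|^2=\mathbb E|e_{i+1}|^2-V_i$. Young's inequality yields

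$$\mathbb E|e_i|^2+\tfrac34V_i\le(1+Ch)\mathbb E|e_{i+1}|^2+2\big|\mathbb E[\bar e_i\cdot\tau_i]\big|+Ch\mu_i^2 .\tag{2.14}$$

Bounding the cross term by (2.13) would give order one half. The next step gains the missing half order.

*Step 3: the cross term.* We have $\bar e_{n-1}=0$. For $i\le n-2$, we claim that

$$\big|\mathbb E[\bar e_i\cdot\tau_i]\big|\le\tfrac18V_i+Ch\mu_i^2+CMh\int_{t_i}^{t_{i+1}}\big(\mu+\mu\sqrt{I_s}+\|D^3u\|_2\big)ds.\tag{2.15}$$

A second application of Itô's formula gives

$$\tau_i=\int_{t_i}^{t_{i+1}}(t_{i+1}-s)\,\mathbb E_i\big[(\partial_s+\bar{\mathcal L})\Phi\big]ds.\tag{2.16}$$

Call a term *admissible* if it equals $\mathbb E_i[R]$ with $|R|\le C\Theta_s(\mu+|D^3u|)$. We examine the three parts of the integrand.

First,

$$\partial_s\Phi=\partial_sF+\tfrac12\partial_sa:D^2u+\partial_sb\cdot\nabla u+(\mathcal L-\bar{\mathcal L})\partial_su .$$

By (2.6), and by (2.3) applied to $\partial_su$, the term $\mathbb E_i[\partial_s\Phi]$ is admissible. Second, $\mathbb E_i[\bar b\cdot\nabla\Phi]$ is admissible by Step 1. Third, (2.2) gives

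$$\mathbb E_i[\bar a:D^2\Phi]=\mathbb E_i[\nabla\Phi\,\bar aH_s],\qquad\text{where}\qquad\nabla\Phi=G+(\mathcal L-\bar{\mathcal L})\nabla u.$$

By (2.1), replacing $\nabla\Phi\,\bar a$ by $Ga$ produces an admissible term. We have shown that

$$\mathbb E_i\big[(\partial_s+\bar{\mathcal L})\Phi\big]=\tfrac12\mathbb E_i[GaH_s]+\mathbb E_i[R_s],\qquad\mathbb E|R_s|\le C(\mu+\|D^3u\|_2).\tag{2.17}$$

As $|\bar e_i|\le M$, the contribution of $R_s$ is covered by (2.15).

The weight $H_s$ has size $r^{-1/2}$, but its conditional expectation given $X_s$ has norm $\sqrt{I_s}$. We therefore approximate $\bar e_i$ by a function of $X_s$. With $\rho=t_{i+1}-s$, set

$$\Psi(y;x)=\mathbb E\Big[\big(u(t_{i+1},\cdot)-u^h_{i+1}\big)\big(y+b(t_i,x)\rho+\sigma(t_i,x)W_\rho\big)\Big].$$

Then $\Psi(X_s;X_i)=\mathbb E[e_{i+1}|\mathcal F_s]$. By (HX), the Gaussian laws associated with $x$ and $\tilde x$ are at total variation distance at most $C|x-\tilde x|$. So $\Psi$ is $CM$-Lipschitz in its second argument. The function $\psi(y)=\Psi(y;y)$ therefore satisfies

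$$|\psi|\le M,\qquad\|\bar e_i-\psi(X_s)\|_2\le\sqrt{V_i}+CM\sqrt h .$$

Since $\psi\cdot Ga$ is a function of $(s,X_s)$ only, (2.2) gives

$$\big|\mathbb E[\bar e_i\cdot GaH_s]\big|\le CM\mu\sqrt{I_s}+C\mu\,r^{-1/2}\big(\sqrt{V_i}+M\sqrt h\big).$$

For $i\le n-2$ we have $\mu(s)\le\sqrt2\,\mu_i/h$ on $[t_i,t_{i+1}]$. After the integration in (2.16), the last term contributes at most $C\sqrt h\,\mu_i\sqrt{V_i}+CMh\mu_i$. Young's inequality proves (2.15).

*Step 4: conclusion.* Insert (2.15) into (2.14). The discrete Gronwall lemma, (2.9) and Lemma 2.2 give

$$\max_i\mathbb E|e_i|^2+\sum_{i<n}V_i\le C\big(h^2\ell+Mh\sqrt\ell\big).\tag{2.18}$$

The same estimate holds for the scheme started from any $(t_j,x)$, because the constants depend only on an upper bound for the horizon. Taking the supremum over starting points gives $M^2\le C(h^2\ell+Mh\sqrt\ell)$. Hence $M\le Ch\sqrt\ell$. The estimate for $Z$ follows from (2.18), (2.13) and (2.9). ∎

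## 3. Error estimates on long horizons

In this section $\theta=1$. We denote by $L^Y$ and $L^Z$ the Lipschitz constants of $f$ in $y$ and $z$. As in [5], we use a monotonicity assumption with $l^Y\ge0$.

**(Hfmy)** $\ \langle y-\tilde y,f(t,x,y,z)-f(t,x,\tilde y,z)\rangle\le-l^Y|y-\tilde y|^2$.

We need the following elementary variant of the stability estimates of [5].

**Lemma 3.1.** *Under (Hfmy), one step of the scheme is Lipschitz for the supremum norm, with constant at most $\varrho/(1+hl^Y)$. One can take $\varrho=\sqrt{1+h(L^Z)^2}$. If $m=1$ and $h(L^Z)^2\le1$, one can take $\varrho=1+\exp\big(-1/(2h(L^Z)^2)\big)$.*

**Proof.** Let $(\Delta Y,\Delta Z)$ be the difference of two solutions. Taking the scalar product of its equation with $\Delta Y_i$ gives

$$(1+hl^Y)|\Delta Y_i|\le|\mathbb E_i[\Delta Y_{i+1}]+h\beta_i|,$$

where $\beta_i$ is the increment of $f$ in $z$, so $|\beta_i|\le L^Z|\Delta Z_i|$. The first claim follows from the Cauchy–Schwarz inequality and $|\mathbb E_i\Delta Y_{i+1}|^2+h|\Delta Z_i|^2\le\mathbb E_i|\Delta Y_{i+1}|^2$.

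If $m=1$, the right-hand side equals $|\mathbb E_i[(1+\gamma_i\cdot\Delta W_i)\Delta Y_{i+1}]|$ for some $\mathcal F_{t_i}$-measurable $\gamma_i$ with $|\gamma_i|\le L^Z$. For a standard Gaussian variable $\xi$ and $0<s\le1$, we have $\mathbb E|1+s\xi|\le1+2s\,\mathbb E[\xi1_{\xi>1/s}]\le1+e^{-1/(2s^2)}$. ∎

### 3.1. Strictly monotone drivers

Let $\kappa=l^Y$ if $m=1$, and $\kappa=l^Y-(L^Z)^2/2$ if $m>1$. The standing assumption of [5] is $\kappa\ge0$.

**Theorem 3.1.** *Assume (HX), (Hf), (Hg), (Hfmy) and $\kappa>0$. There are $h^*\in(0,1]$ and $C$, depending only on $K$, $d$ and $\kappa$, such that for all $T$, all $h\le h^*$ and all $i$,*

$$\|u(t_i,\cdot)-u^h_i\|_\infty\le Ch\Big(1+e^{-\kappa(T-t_i)/2}\sqrt{\log(e/h)}\Big).$$

**Proof.** The usual a priori estimate bounds $u$ in terms of $K$ and $\kappa$. It follows by linearization if $m=1$, and by Itô's formula for $|\mathcal Y|^2$ otherwise. By Lemma 1.1, $u(t,\cdot)$ satisfies (Hg′) for $t\le T-1$, with a constant independent of $T$.

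Starting from $T$, divide $[t_i,T]$ into blocks of $\lceil1/h\rceil$ steps, the last one possibly shorter. On each block, start the scheme from the exact solution at the right endpoint. By Theorem 2.1, the error at the left endpoint is at most $Ch\sqrt{\log(e/h)}$ for the block ending at $T$, and at most $Ch$ for the others.

By Lemma 3.1, for $h^*$ small each further step multiplies such an error by at most $e^{-\kappa h/2}$. The total error is bounded by the sum of the propagated block errors, which is a geometric series. ∎

### 3.2. Drivers depending only on $z$

We now take $\mathcal X=x+W$. For $f=f(z)$ there is no damping, and summing errors over blocks loses a power of $T$. The following result avoids this loss.

**Theorem 3.2.** *Let $m=1$, let $f=f(z)$ be $L$-Lipschitz, and let $g$ be bounded and Lipschitz. There are absolute constants $c,C$ such that, in every dimension $d$ and for every $T$, the condition $L^2h\le c/\ell_n$ implies*

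$$\mathcal E_n\le C\ell_n\,Lh\,(1+L\sqrt T)\,\|\nabla g\|_\infty,\tag{3.1}$$

$$\mathcal E_n\le C\ell_n\big(Lh\|\nabla g\|_\infty+\ell_nL^2h\|g\|_\infty\big).\tag{3.2}$$

**Remark 3.1.**

(i) In (3.2) the horizon enters only through $\log n$.

(ii) The von Neumann analysis of [5] shows that $L^2h\le1$ is necessary for stability when $d=1$ and $f(z)=Lz$. Our step condition differs from it by a constant and a logarithm.

(iii) For $L^2T\ge1$, both bounds are optimal up to the factors $\ell_n$; see Proposition 4.3. We do not know whether these factors are needed.

We first prove a dimension-free local estimate, in the setting of [5].

**Proposition 3.1.** *Let $\mathcal X=x+W$, let $f=f(y,z)$ be Lipschitz with $f(0,0)=0$, and let $g$ be Lipschitz, possibly unbounded. For $h\le c$,*

$$|Y_0-\mathcal Y_0|\le Ch\sqrt{\ell_n}\,\big(\|g(\mathcal X_T)\|_2+\|\nabla g(\mathcal X_T)\|_2\big),$$

*where $c,C$ depend only on upper bounds for $L^Y$, $L^Z$ and $T$, and not on $d$ or $m$.*

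**Proof.** We may assume that $x=0$ and, by scaling $u$, that the last bracket equals one. We repeat Section 2 with $L^2(\mathbb P)$ norms in place of supremum norms. Here $\mu=(T-t)^{-1/2}$, $\Phi=F$ and $M=\max_i\|e_i\|_2$.

For the heat semigroup $P_r$ and vector-valued $\phi$, Bessel's inequality gives $|P_r\phi|^2+r|\nabla P_r\phi|^2\le P_r|\phi|^2$. Duhamel's formula and Gronwall's lemma then yield

$$\|u\|_2+\|\nabla u\|_2+\|F\|_2\le C,\qquad\|D^2u\|_2+\|\nabla F\|_2\le C\mu .$$

Along $W$ we have $du=-F\,ds+\nabla u\,dW$ and $d\nabla u=-\nabla F\,ds+D^2u\,dW$. These identities give (2.7), and they give (2.13) in $L^2$ norm. Hence (2.14) holds.

Introduce the operators

$$\mathcal N=\Delta-\frac ys\cdot\nabla,\qquad\mathcal D=\partial_s+\frac y{2s}\cdot\nabla,\qquad\text{so that}\qquad\partial_s+\tfrac12\Delta=\mathcal D+\tfrac12\mathcal N .$$

Under the law of $W_s$,

$$\mathbb E[\psi\cdot\mathcal N\phi]=-\mathbb E[\nabla\psi:\nabla\phi],\qquad\|\mathcal N\phi\|_2^2=\|D^2\phi\|_2^2+s^{-1}\|\nabla\phi\|_2^2 .\tag{3.3}$$

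Thus

$$|\mathbb E[D^2u:D^2F]|=|\mathbb E[\mathcal N\nabla u:\nabla F]|\le C\mu\big(\|D^3u\|_2+\mu s^{-1/2}\big).$$

This proves (2.8), and then Lemma 2.2, with $I_s$ replaced by $1/s$.

It remains to prove (2.15) with the same replacement. The operator $\mathcal D$ has order one, so the chain rule gives $|\mathcal DF|\le C(|\mathcal Du|+|\mathcal D(\nabla u)|)$. The equation gives $\mathcal Du=-\frac12\mathcal Nu-F$ and $\mathcal D(\nabla u)=-\frac12\mathcal N\nabla u-\nabla F$. By (3.3),

$$\|\mathcal DF\|_2\le C\big(\|D^3u\|_2+\mu s^{-1/2}\big).$$

Let $\psi(y)=\mathbb E[\bar e_i|W_s=y]$. The gradient of $\bar e_i$, as a function of $W_{t_i}$, is $\delta Z_i$. Hence $\nabla\psi(W_s)=(t_i/s)\,\mathbb E[\delta Z_i|W_s]$, and (3.3) gives

$$|\mathbb E[\bar e_i\cdot\mathcal NF]|\le C\mu\sqrt{V_i/h}.$$

Inserting the last two estimates into (2.16) proves (2.15). We obtain (2.18), whose left-hand side now dominates $M^2$. ∎

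**Proof of Theorem 3.2.** The case $L=0$ is trivial. By the scaling $(t,x)\mapsto(L^2t,Lx)$ we may assume $L=1$. It suffices to estimate the error at time $0$.

*Step 1: short blocks.* Let $\delta=1/(36\ell_n)$, and take $c\le1/36$, so that $h\le\delta$. Divide the grid into $N$ blocks of length at most $\delta$, with $N\le\min(n,1+2T/\delta)$. On a given block, let $\mathcal S$ and $\mathcal S^h$ be the exact and numerical solution maps, and let $B$ be the Brownian increment.

Both maps are exact on affine functions. Given $q\in\mathbb R^d$, subtract from $\phi$ an affine function with gradient $q$, chosen so that the difference has mean zero at $x+B$. This replaces $f$ by $f(q+\cdot)-f(q)$. Proposition 3.1 and the Gaussian Poincaré inequality give

$$|(\mathcal S^h-\mathcal S)\phi(x)|\le A\,\|\nabla\phi(x+B)-q\|_2,\qquad A=Ch\sqrt{\ell_n}.\tag{3.4}$$

For $\alpha\in[0,1]$, let $\mathcal S^\alpha=(1-\alpha)\mathcal S+\alpha\mathcal S^h$. Its derivative at $\phi$ in the direction $\psi$, evaluated at $x$, is $\mathbb E[\Lambda\psi(x+B)]$. Here $\Lambda$ is the same convex combination of

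$$\exp\Big(\int\nabla f(\mathcal Z)\cdot dW-\tfrac12\int|\nabla f(\mathcal Z)|^2ds\Big)\qquad\text{and}\qquad\prod_i\big(1+\nabla f(Z_i)\cdot\Delta W_i\big).$$

Each of these two weights is the final value of a continuous martingale started from $1$, and has variance at most $e^\delta-1$. Until it leaves $(\frac12,\frac32)$, the bracket of this martingale grows at rate at most $9/4$. The probability of leaving is therefore at most $2e^{-1/(18\delta)}$. By the Cauchy–Schwarz inequality and convexity,

$$\mathbb E\Lambda=1,\qquad\mathbb E\big[(\tfrac12-\Lambda)^+\big]\le e^{-1/(36\delta)}\le\frac1n,\qquad\mathbb E|\Lambda|\le1+\frac2n .\tag{3.5}$$

*Step 2: interpolation between the equation and the scheme.* Define $v_0=g$ and $v_{k+1}=\mathcal S^\alpha v_k$, using the blocks in backward order. Set $w_k=\partial_\alpha v_k$ and $q_k=\nabla v_k$. The error to be estimated is $\int_0^1w_N\,d\alpha$.

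Since $\mathcal S^\alpha$ commutes with translations, $w$ and $q$ satisfy recursions with the same weight:

$$w_{k+1}(x)=\mathbb E[\Lambda w_k(x+B)]+(\mathcal S^h-\mathcal S)v_k(x),\qquad q_{k+1}(x)=\mathbb E[\Lambda q_k(x+B)].$$

For $\lambda>0$, put

$$\beta_k=\sup_x\big(|w_k|+\lambda|q_k|^2\big),\qquad\xi=|q_k(x+B)-q_{k+1}(x)|^2.$$

By (3.5), $\lambda\xi\le16\beta_k$, and so $\lambda\mathbb E[\Lambda\xi]\ge\frac\lambda2\mathbb E\xi-16\beta_k/n$. Moreover

$$|q_{k+1}(x)|^2=\mathbb E\big[\Lambda|q_k(x+B)|^2\big]-\mathbb E[\Lambda\xi].$$

Using (3.4) with $q=q_{k+1}(x)$, we obtain for either sign

$$
\begin{aligned}
\pm w_{k+1}(x)+\lambda|q_{k+1}(x)|^2&\le\mathbb E\big[\Lambda\,(\pm w_k+\lambda|q_k|^2)(x+B)\big]+A\sqrt{\mathbb E\xi}-\lambda\mathbb E[\Lambda\xi]\\
&\le\Big(1+\frac{18}n\Big)\beta_k+\frac{A^2}{2\lambda}.
\end{aligned}
$$

As $N\le n$ and $w_0=0$, this gives $\beta_N\le C(\lambda\|\nabla g\|_\infty^2+NA^2/\lambda)$. Optimizing in $\lambda$ yields $\|w_N\|_\infty\le CA\sqrt N\|\nabla g\|_\infty$. Since $N\le1+72\ell_nT$, this proves (3.1).

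*Step 3: decay of the gradient.* We use the following bound, known from the modulus of continuity method [1]:

$$\|\nabla u(t,\cdot)\|_\infty\le\|g\|_\infty(T-t)^{-1/2}.\tag{3.6}$$

Here is a proof by the reflection coupling of [15]. For $y\ne\tilde y$, let $\nu=(y-\tilde y)/|y-\tilde y|$. Start two processes $U,\tilde U$ from $y,\tilde y$ at time $t$, driven by $W$ and by its reflection $(I-2\nu\nu')W$. Give them the common drift

$$\int_0^1\nabla f\big(\lambda\nabla u(s,U_s)+(1-\lambda)\nabla u(s,\tilde U_s)\big)\,d\lambda .$$

Then $u(s,U_s)-u(s,\tilde U_s)$ is a martingale, and $U_s-\tilde U_s=\big(|y-\tilde y|+2\nu\cdot(W_s-W_t)\big)\nu$. The processes fail to meet before $T$ with probability at most $|y-\tilde y|/\sqrt{2\pi(T-t)}$. Stopping at the meeting time gives (3.6).

Finally, cut the horizon at the times to maturity $s_j=2^jh\lceil1/h\rceil$, $j\ge0$. Since $T\le n$, this gives at most $C\ell_n$ intervals. On each one, apply (3.1) to the scheme started from the exact solution.

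The interval ending at $T$ contributes at most $C\ell_nh\|\nabla g\|_\infty$. By (3.6), each other interval contributes at most

$$C\ell_nh\,(1+\sqrt{s_j})\,s_j^{-1/2}\|g\|_\infty\le C\ell_nh\|g\|_\infty .$$

By Lemma 3.1, the remaining steps amplify these errors by at most $(1+e^{-1/(2h)})^n\le e$. Summing proves (3.2). ∎

## 4. Sharpness of the results

### 4.1. Loss of order one

**Proposition 4.1.** *Fix $T>0$. In each of the following cases, $|Y_0-\mathcal Y_0|\ge c\sqrt h$ for small $h$, for some data with uniformly bounded Lipschitz constants:*

1. *the pseudo-explicit scheme (1.4) is used;*
2. *ellipticity is removed from (HX);*
3. *the Gaussian increments are replaced by the trinomial increments of [5], with values in $\{0,\pm\sqrt{3h}\}$.*

*In the first two cases the data do not depend on $h$.*

**Proof.** (1) Take example (1.3) with $h<1/3$, and let $\mathcal R$ be one step of (1.4). Taylor's formula gives, uniformly in $x$,

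$$(\mathcal R\cos)(x)=\cos x+\sqrt{2/\pi}\,h^{3/2}|\sin x|+O(h^2).$$

The map $y\mapsto y+hf(x,y)$ has slope in $[1-3h,1]$. So $\mathcal R$ is monotone and, for a function $\psi\ge0$ and a constant $\varepsilon\ge0$,

$$\mathcal R(\cos+\psi-\varepsilon)\ge\mathcal R\cos+(1-3h)P_h\psi-\varepsilon .$$

By induction,

$$Y_0-\mathcal Y_0\ge\sqrt{2/\pi}\,h^{3/2}\sum_{i<n}(1-3h)^i\,\mathbb E|\sin W_{t_i}|-Ch\ \ge\ c\sqrt h .$$

(2) Let $d=2$, $f=0$, $x=0$, $g(x)=|x_2-\sin x_1|\wedge1$ and

$$d\mathcal X^1=dW^1,\qquad d\mathcal X^2=\cos(\mathcal X^1)\,dW^1-\tfrac12\sin(\mathcal X^1)\,dt .$$

Then $\mathcal X^2=\sin\mathcal X^1$, so $\mathcal Y_0=0$. For the scheme, Taylor's formula gives

$$X_n^2-\sin X_n^1=\tfrac12\sum_{i<n}\sin(W^1_{t_i})\big((\Delta W_i^1)^2-h\big)+O_{L^4}(h).$$

This variable has $L^2$ norm at least $c\sqrt h$ and $L^4$ norm at most $C\sqrt h$. The Paley–Zygmund inequality gives $Y_0\ge c\sqrt h$.

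(3) Let $d=1$, $\mathcal X=W$, $g=0$ and $f(x)=\operatorname{dist}(x,\sqrt{3h}\,\mathbb Z)$. The tree returns $0$, whereas $\mathcal Y_0\sim T\sqrt{3h}/4$. ∎

### 4.2. Optimality of the bounds

The logarithm in Theorem 2.1 cannot be removed with a constant independent of $m$. The example below uses $m$ of order $\log n$; we do not decide the question for fixed $m$.

**Proposition 4.2.** *Let $d=1$, $\mathcal X=W$ and $T=1$. For each $n$ there are $m$, $g$ and $f=f(z)$, satisfying (Hf) and (Hg) with $K=1$, such that $|Y_0-\mathcal Y_0|\ge ch\sqrt{\ell_n}$ for an absolute constant $c>0$.*

**Proof.** Let $J=\lfloor\log_4(4n)\rfloor$, and identify $\mathbb R^m$ with $\mathbb C^J\times\mathbb R$. For $1\le j\le J$, set

$$g_j(x)=J^{-1/2}2^{-j}e^{\mathrm i2^jx},\qquad r_j(t)=J^{-1/2}e^{-4^j(1-t)/2}.$$

The last component of $g$ is zero. The first $J$ components of $f$ are zero, and the last one is

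$$\operatorname{dist}\big((|z_1|,\dots,|z_J|),\{r(t_0),\dots,r(t_n)\}\big).$$

For $j\le J$ we have $|\mathcal Z^j_t|=r_j(t)$, and the scheme computes these components exactly at the grid times. Hence the last component of $Y_0$ is zero, while that of $\mathcal Y_0$ is

$$\int_0^1\min_k|r(t)-r(t_k)|\,dt .$$

Given $i<n$, choose $j\in\{1,\dots,J\}$ with $4^j(1-t_i)\in(1,4]$. The function $r_j$ is increasing, with derivative at least $cJ^{-1/2}/(1-t_i)$ on $[t_i,t_{i+1}]$. On the middle third of this interval, the integrand is therefore at least $cJ^{-1/2}/(n-i)$. Summing over $i$ gives $chJ^{-1/2}\ell_n\ge ch\sqrt{\ell_n}$. ∎

**Proposition 4.3.** *Let $d=m=1$, $\mathcal X=W$, $f(z)=Lz$ and $g(x)=\sqrt T\cos\big((x-LT)/\sqrt T\big)$, so that $\|\nabla g\|_\infty=1$ and $\|g\|_\infty=\sqrt T$. If $n\ge2$ and $L^2h\le1$, then*

$$Y_0-\mathcal Y_0\ge\tfrac13e^{-1/2}L^2h\sqrt T .$$

**Proof.** Let $\varepsilon=Lh/\sqrt T$, so that $n\varepsilon^2=L^2h$. The Fourier computation of [5] gives

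$$\mathcal Y_0=\sqrt T e^{-1/2},\qquad Y_0=\sqrt Te^{-1/2}\operatorname{Re}\big[(1+\mathrm i\varepsilon)^ne^{-\mathrm in\varepsilon}\big].$$

The bracket has modulus at least $1+L^2h/2$. Its argument is at most $n\varepsilon^3/3\le L^2h/3$ in absolute value. Its real part is therefore at least $1+L^2h/3$. ∎
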